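\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newenvironment{definition}
{\smallskip\noindent{\bf Definition\/}:}{\smallskip\par}
\newenvironment{example}
{\smallskip\noindent{\bf Example\/}.}{\smallskip\par}
\newenvironment{remark}
{\smallskip\noindent{\bf Remark\/}.}{\smallskip\par}
\newenvironment{proof}
{\noindent{\bf Proof\/}.}{{ $\Box$}\smallskip\par}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Spec}{\operatorname{Spec}}

\title{Reduced arc spaces of Arf curves and the singular support of the singlet algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We compute the Hilbert series of the reduced arc space of a monomial curve with an Arf semigroup. The answer is a $q$-hypergeometric sum written in terms of the multiplicity sequence of the curve. For every other numerical semigroup the corresponding sum is a strict lower bound. As an application we prove, for all $p\ge 2$, that the singular support of the singlet vertex algebra $\mathcal{W}(2,2p-1)$ is the reduced arc scheme of the curve $y^2=x^{2p-1}$. For $p=2$ this was predicted by T. Arakawa and A. Linshaw.
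\end{abstract}

\tableofcontents

\section{Introduction}

In the article \cite{al} T. Arakawa and A. Linshaw compared two schemes attached to a vertex algebra $V$. One is the singular support, that is, the spectrum of the commutative ring $\gr V$ defined by the filtration of H. Li \cite{li}. The other is the arc scheme $X_{\infty}$ of $X=\Spec R_V$, where $R_V$ is Zhu's commutative algebra. They are related by a canonical surjection
\begin{equation}
\label{can}
\mathcal{O}(X_{\infty})\longrightarrow \gr V.
\end{equation}
For the simple $\mathcal{W}_3$-algebra of central charge $-2$ the scheme $X$ is the cusp $y^2=x^3$. Arakawa and Linshaw showed that in this case the kernel of (\ref{can}) is non-zero and consists of nilpotent elements. At the end of Section 5 of \cite{al} they predicted that $\gr V$ is reduced, so that the kernel is the whole nilradical.

We prove this prediction for the entire family of singlet algebras $\mathcal{W}(2,2p-1)$, in which their example is the case $p=2$. The character of $V$ is known, so the problem is to count the functions on the {\it reduced} arc space of a singular curve. We do this for a much larger class of curves.

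Let $\Gamma=\{0=\sigma_0<\sigma_1<\sigma_2<\ldots\}$ be a numerical semigroup, and let $m_k=\sigma_k-\sigma_{k-1}$. Consider the generic power series
$$s(t)=s_0+s_1t+s_2t^2+\ldots.$$
The reduced arc space of the monomial curve $\Spec\CC[s^{\sigma}:\sigma\in\Gamma]$ has the coordinate ring
$$B_{\Gamma}\subset P=\CC[s_0,s_1,s_2,\ldots]$$
generated by the coefficients of all series $s(t)^{\sigma}$, $\sigma\in\Gamma$. We give $s_j$ {\it degree} $1$ and {\it height} $j$. Let $H_{\Gamma}(z,q)$ be the Hilbert series of $B_{\Gamma}$, where $z$ counts the degree and $q$ counts the height. We write $(z)_n=(1-z)(1-zq)\cdots(1-zq^{n-1})$.

\begin{definition}
The fermionic sum of $\Gamma$ is the series
\begin{equation}
\label{ferm}
\Phi_{\Gamma}(z,q)=\sum_{n_1\ge n_2\ge\ldots\ge 0}\ \prod_{k\ge 1}{z^{m_kn_k}q^{n_k(n_k-1)}\over (q)_{n_k-n_{k+1}}},
\end{equation}
where almost all $n_k$ are equal to zero.
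\end{definition}

Recall that $\Gamma$ is an {\it Arf semigroup} if $a+b-c\in\Gamma$ for all $a\ge b\ge c$ in $\Gamma$. In this case $m_1,m_2,\ldots$ are the multiplicities of the successive blow-ups of the curve (\cite{arf},\cite{lip}). Inequalities between series are always understood coefficientwise. Our results are as follows.

\begin{enumerate}
\item[{\bf 1.}]{\bf Hilbert series.} For every $\Gamma$ one has $H_{\Gamma}\ge\Phi_{\Gamma}$. Equality holds if and only if $\Gamma$ is an Arf semigroup (Theorem \ref{T1}).

\item[{\bf 2.}]{\bf Monomial basis.} In the Arf case $B_{\Gamma}$ has a basis of monomials in the coefficients of the series $s(t)^{\sigma}$, described by explicit difference conditions (Corollary \ref{C1}).

\item[{\bf 3.}]{\bf Other branches.} Consider the reduced space of arcs centred at the singular point of a branch with semigroup $\Gamma$. Its Hilbert series is at least $H_{\Gamma}(q,q)$. A plane branch attains this bound exactly when it is quasihomogeneous (Theorem \ref{T2}). In particular, this series is not a topological invariant.

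\item[{\bf 4.}]{\bf Singular support.} If $V=\mathcal{W}(2,2p-1)$ with $p\ge 2$, then
$$\gr V\cong B_{\langle 2,\,2p-1\rangle}.$$
Hence $\gr V$ is a domain, and the kernel of (\ref{can}) is the nilradical (Theorem \ref{T4}). We also obtain the dimensions of all terms of Li's filtration.
\end{enumerate}

We do not compute $H_{\Gamma}$ for semigroups that are not Arf, such as $\langle 3,4\rangle$. Nor do we compute the Hilbert series of the non-reduced arc scheme.

\bigskip

Section 2 identifies the dual space of $B_{\Gamma}$ with the functions on the set of those divisors on a line whose multiplicities lie in $\Gamma$. This set is stratified by partitions, and each stratum makes its own contribution to $H_{\Gamma}$. In Section 3 we examine one stratum for the cusp by hand.

Section 4 treats the general case. Lemma \ref{L3} bounds the contribution of a stratum from above. The main step is Lemma \ref{L4}, which constructs enough functions by an integral operator that imitates a blow-up. Section 5 lists explicit answers, and Section 6 deals with non-monomial branches. The singlet algebra is the subject of Section 7. Two computations with $q$-series are postponed to the Appendix.

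\bigskip

Hilbert series of arc schemes were introduced as invariants of singularities by C. Bruschek, H. Mourtada and J. Schepers \cite{bms}. Nilpotent functions on the arc schemes of plane curves were studied by J. Sebag and K. Kpognon (\cite{seb},\cite{ks}).

The closest earlier work is that of I. Dumanski and E. Feigin \cite{df}, and of Dumanski, Feigin, I. Makedonskyi and I. Makhlin \cite{dfmm}. They found the Hilbert series of the reduced arc spaces for the cones over Veronese curves and over several other normal toric varieties. Like them, we filter a space of symmetric polynomials and estimate each subquotient from both sides. This method goes back to B. Feigin and A. Stoyanovsky \cite{fs}. The quadratic relations in Lemma \ref{L3} are of the same kind as those in \cite{df}. Singular curves are not normal, and the lower estimate for them is the new ingredient here.

Fermionic formulas for the $(1,p)$ models were derived by B. Feigin, E. Feigin and I. Tipunin \cite{fft} from a different filtration. The identity of Lemma \ref{L6} is known, see \cite{bm}. Relations between false theta functions and the arc spaces of other schemes are discussed in \cite{jm}.

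\section{Arc spaces and symmetric polynomials}

\subsection{Reduced arc rings}

Let $X=\Spec R$ be an affine variety. The ring $\mathcal{O}(X_{\infty})$ represents the functor $A\mapsto \operatorname{Hom}(R,A[[t]])$. It is generated by the coefficients of the series assigned to the elements of $R$ by the universal arc.

Suppose that $R=\CC[s^{\sigma}:\sigma\in\Gamma]$. The substitution $s=s(t)$ defines a homomorphism $\pi:\mathcal{O}(X_{\infty})\rightarrow P$ with image $B_{\Gamma}$.

Similarly, let $C$ be a branch with the complete local ring $R\subset\CC[[s]]$, where $\CC[[s]]$ is the normalization. The substitution $s=s_1t+s_2t^2+\ldots$ maps the ring of the scheme of arcs centred at the closed point of $C$ onto a subalgebra
$$B_C\subset\CC[s_1,s_2,\ldots].$$
This subalgebra is graded by the height, and we denote its Hilbert series by $H_C(q)$. The following fact is standard (compare \cite{al},\cite{dfmm}).

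\begin{lemma}
\label{L1}
In both cases the kernel of the homomorphism is the nilradical.
\end{lemma}

\begin{proof}
The target is a domain, so nilpotent elements lie in the kernel. Conversely, every arc $R\rightarrow\CC[[t]]$ lifts to the normalization. For a constant arc this is clear. A non-constant arc is an injective homomorphism, and it lifts because $\CC[[t]]$ is integrally closed. Therefore an element of the kernel vanishes at all complex points of the arc scheme. The Nullstellensatz holds for countably generated $\CC$-algebras, so such an element is nilpotent.
\end{proof}

The substitution $s_j\mapsto s_{j+1}$ shows that for a monomial branch
\begin{equation}
\label{centred}
H_C(q)=H_{\Gamma}(q,q).
\end{equation}

\subsection{Divisors on a line}

Let $P_N$ and $B_{\Gamma,N}$ be the components of degree $N$. All dual spaces are graded duals with respect to the height. To a functional $\xi\in P_N^{*}$ we assign the symmetric polynomial
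$$f_{\xi}(t_1,\ldots,t_N)=\xi\bigl(s(t_1)\cdots s(t_N)\bigr).$$
The basis dual to the monomials goes to the monomial symmetric polynomials. Thus $P_N^{*}$ is identified with the ring $\Lambda_N$ of symmetric polynomials in $N$ variables, and the height becomes the usual degree in the variables $t_i$.

We regard the elements of $\Lambda_N$ as functions of an effective divisor of degree $N$ on $\CC$. If $a_1+\ldots+a_n=N$, then
\begin{equation}
\label{pair}
f_{\xi}\bigl(a_1[t_1]+\ldots+a_n[t_n]\bigr)=\xi\bigl(s(t_1)^{a_1}\cdots s(t_n)^{a_n}\bigr).
\end{equation}

\begin{lemma}
\label{L2}
Let $I_N\subset\Lambda_N$ be the ideal of the set of divisors all of whose multiplicities belong to $\Gamma$. Then $B_{\Gamma,N}^{*}=\Lambda_N/I_N$.
\end{lemma}

\begin{proof}
The space $B_{\Gamma,N}$ is spanned by the coefficients of the products $\prod s(t_i)^{a_i}$ with $a_i\in\Gamma$ and $\sum a_i=N$. By (\ref{pair}), its annihilator is $I_N$.
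\end{proof}

\subsection{Filtration by strata}

For a partition $\lambda=(\lambda_1\ge\ldots\ge\lambda_n\ge 1)$ let $n_k(\lambda)$ be the number of parts that are at least $k$. Put
$$N(\lambda)=\sum_i\sigma_{\lambda_i}=\sum_k m_kn_k(\lambda).$$
We write $\mu\prec\lambda$ if the sequence $(n_1(\mu),n_2(\mu),\ldots)$ is lexicographically smaller than $(n_1(\lambda),n_2(\lambda),\ldots)$. This is a total order.

For a function $f$ of a divisor define its restriction to the stratum $\lambda$ by
$$f|_{\lambda}(t_1,\ldots,t_n)=f\bigl(\sigma_{\lambda_1}[t_1]+\ldots+\sigma_{\lambda_n}[t_n]\bigr).$$
Let $\Lambda_{\lambda}\subset\CC[t_1,\ldots,t_n]$ be the ring of polynomials that are symmetric in $t_i$ and $t_j$ whenever $\lambda_i=\lambda_j$. If $f\in\Lambda_{N(\lambda)}$, then $f|_{\lambda}\in\Lambda_{\lambda}$.

\begin{definition}
For $N=N(\lambda)$ let
$$K_{\lambda}=\{f\in\Lambda_N:\ f|_{\mu}=0\ \mbox{ for all } \mu\prec\lambda \mbox{ with } N(\mu)=N\},$$
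and let $G_{\lambda}\subset\Lambda_{\lambda}$ be the image of $K_{\lambda}$ under the map $f\mapsto f|_{\lambda}$.
\end{definition}

For a fixed $N$ the graded spaces $K_{\lambda}$, followed by $I_N$, form a finite decreasing chain that starts with $\Lambda_N$. Its successive quotients are the spaces $G_{\lambda}$. By Lemma \ref{L2},
\begin{equation}
\label{sum}
H_{\Gamma}(z,q)=\sum_{\lambda}z^{N(\lambda)}\operatorname{Hilb}(G_{\lambda};q).
\end{equation}

Let $\Delta(t_1,\ldots,t_n)=\prod_{i<j}(t_j-t_i)$. We will compare $G_{\lambda}$ with the ideal of $\Lambda_{\lambda}$ generated by
\begin{equation}
\label{delta}
\Delta_{\lambda}=\prod_{i<j}(t_j-t_i)^{2\lambda_j}=\prod_{k\ge 1}\Delta(t_1,\ldots,t_{n_k})^2,\qquad n_k=n_k(\lambda).
\end{equation}
This polynomial has degree $\sum n_k(n_k-1)$, and the Hilbert series of $\Lambda_{\lambda}$ is $1/\prod(q)_{n_k-n_{k+1}}$. Therefore
\begin{equation}
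\label{sum2}
\Phi_{\Gamma}(z,q)=\sum_{\lambda}z^{N(\lambda)}\operatorname{Hilb}(\Delta_{\lambda}\Lambda_{\lambda};q).
\end{equation}

\section{Example: the cusp in degree six}

Let $\Gamma=\{0,2,3,4,\ldots\}$ and $N=6$. There are four strata. In increasing order, their multiplicities are
$$(6),\quad (4,2),\quad (3,3),\quad (2,2,2).$$
Consider the third one. It corresponds to $\lambda=(2,2)$, so $\Delta_{\lambda}=(t_1-t_2)^4$.

1) We have the identity
$$16X^3Y^3+X^6+Y^6-9X^4Y^2-9X^2Y^4=(X-Y)^4(X^2+4XY+Y^2).$$
Substitute $X=s(t_1)$, $Y=s(t_2)$ and apply $\xi$. If $f_{\xi}$ vanishes on the first two strata, only the first term on the left survives. Hence $f_{\xi}|_{\lambda}$ is divisible by $(t_1-t_2)^4$.

2) The exponent $4$ is attained. For $D=\sum a_i[t_i]$ put $p_k(D)=\sum a_it_i^k$. The function $\Psi=p_0p_2-p_1^2$ takes the value $ab(t_1-t_2)^2$ at $a[t_1]+b[t_2]$. The function
$$f(D)=\sum_{i,j}a_ia_j(t_i-t_j)^2\,\Psi\bigl(D-2[t_i]-2[t_j]\bigr)$$
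is again a polynomial in the $p_k(D)$, and
$$f(a[t_1]+b[t_2])=2ab(a-2)(b-2)(t_1-t_2)^4.$$
It vanishes on the first two strata and equals $18(t_1-t_2)^4$ on the third one.

\section{Computation of the Hilbert series}

\subsection{Quadratic relations}

\begin{lemma}
\label{L3}
If $\Gamma$ is an Arf semigroup, then $G_{\lambda}\subset\Delta_{\lambda}\Lambda_{\lambda}$.
\end{lemma}

\begin{proof}
Let $f=f_{\xi}\in K_{\lambda}$ and $i<j$. Put $k=\lambda_j$, $a=\sigma_{\lambda_i}$, $b=\sigma_k$ and $M=a+b$. We have to prove that $f|_{\lambda}$ is divisible by $(t_j-t_i)^{2k}$.

For $c<k$ we have $\sigma_c<b\le a<M-\sigma_c$. Hence the set
$$E=\{\sigma_c,\ M-\sigma_c\ :\ 0\le c<k\}$$
has $2k$ elements. The Vandermonde system
$$\sum_{e\in E}\gamma_e\,e^r=b^r,\qquad r=0,\ldots,2k-1,$$
therefore has a solution. For this solution the polynomial $u^b-\sum\gamma_eu^e$ vanishes to order at least $2k$ at $u=1$. In homogeneous form,
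$$X^aY^b\equiv\sum_{e\in E}\gamma_eX^{M-e}Y^e\pmod{(Y-X)^{2k}}.$$

Substitute $X=s(t_i)$ and $Y=s(t_j)$, and note that $t_j-t_i$ divides $s(t_j)-s(t_i)$. Multiply by $\prod_{l\ne i,j}s(t_l)^{\sigma_{\lambda_l}}$ and apply $\xi$. By (\ref{pair}) we get
$$f|_{\lambda}\equiv\sum_{e\in E}\gamma_e\,f\Bigl((M-e)[t_i]+e[t_j]+\sum_{l\ne i,j}\sigma_{\lambda_l}[t_l]\Bigr)\pmod{(t_j-t_i)^{2k}}.$$

In each term on the right the multiplicities $a,b$ are replaced by $\sigma_c$ and $a+b-\sigma_c$ for some $c<k$. By the Arf property $a+b-\sigma_c=\sigma_d$, where $d>\lambda_i$. Up to the order of the variables, this term is therefore a multiple of $f|_{\mu}$, where $\mu$ is obtained from $\lambda$ by replacing the parts $\lambda_i,\lambda_j$ by $d,c$ (a zero part is omitted). We have $N(\mu)=N(\lambda)$ and
$$n_r(\mu)=n_r(\lambda)\ \mbox{ for } r\le c,\qquad n_{c+1}(\mu)=n_{c+1}(\lambda)-1.$$
Thus $\mu\prec\lambda$, and all terms on the right vanish.

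It follows that $\Delta_{\lambda}$ divides $f|_{\lambda}$. Both polynomials lie in $\Lambda_{\lambda}$, hence so does their ratio.
\end{proof}

\subsection{The integral operator}

In this subsection $m_1,m_2,\ldots$ is an arbitrary sequence of positive integers, and $\sigma_k=m_1+\ldots+m_k$. We do not assume that the numbers $\sigma_k$ form a semigroup. The restrictions $f|_{\lambda}$ and the order $\prec$ are defined as before.

For a divisor $D=\sum a_i[t_i]$ with arbitrary integer coefficients put
$$\int\varphi(u)\,dD(u)=\sum_i a_i\varphi(t_i),\qquad p_k(D)=\int u^k\,dD(u)\quad (k\ge 0).$$
We call a function of $D$ {\it regular} if it is a polynomial in $p_0(D),p_1(D),\ldots$. On effective divisors of degree $N$ a regular function is given by an element of $\Lambda_N$.

\begin{definition}
Let $g$ be a symmetric polynomial in $n$ variables and let $m$ be an integer. For a regular function $\Psi$ put
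$$(T_{g,m}\Psi)(D)=\int\!\cdots\!\int\Delta(u)^2g(u)\,\Psi\Bigl(D-m\sum_{i=1}^{n}[u_i]\Bigr)\,dD(u_1)\cdots dD(u_n).$$
\end{definition}

For $g=\Psi=1$ this is Heine's integral, which equals $n!$ times the Hankel determinant of the moments of $D$.

We have $p_k(D-m\sum[u_i])=p_k(D)-m\sum u_i^k$, so the integrand is a polynomial in the $u_i$ and the $p_k(D)$. Integration replaces each monomial $u_1^{k_1}\cdots u_n^{k_n}$ by $p_{k_1}(D)\cdots p_{k_n}(D)$. Hence $T_{g,m}\Psi$ is regular.

The factor $\Delta(u)^2$ vanishes if two of the points $u_i$ coincide. Therefore $T_{g,m}\Psi$ vanishes on the divisors supported at fewer than $n$ points, and
\begin{equation}
\label{op}
(T_{g,m}\Psi)\Bigl(\sum_{i=1}^{n}a_i[t_i]\Bigr)=n!\,a_1\cdots a_n\,\Delta(t)^2g(t)\,\Psi\Bigl(\sum_{i=1}^{n}(a_i-m)[t_i]\Bigr).
\end{equation}
For $m=m_1$ the multiplicities $\sigma_k$ are replaced on the right by $\sigma_k-\sigma_1$. In the Arf case these are the elements of the semigroup of the blow-up.

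\begin{lemma}
\label{L4}
For every partition $\lambda$ and every $g\in\Lambda_{\lambda}$ there exists a regular function $f$ such that
$$f|_{\lambda}=\Delta_{\lambda}\,g\qquad\mbox{and}\qquad f|_{\mu}=0\ \mbox{ for all } \mu\prec\lambda.$$
\end{lemma}

\begin{proof}
We use induction on $\lambda_1$, for all sequences $(m_k)$ at once. If $\lambda$ is empty, take a constant function.

Let $\lambda$ have $n\ge 1$ parts. For a partition $\mu$ let $\overline{\mu}$ be obtained by subtracting $1$ from every part and omitting zeros, so that $n_k(\overline{\mu})=n_{k+1}(\mu)$. By (\ref{delta}),
$$\Delta_{\lambda}=\Delta(t_1,\ldots,t_n)^2\,\Delta_{\overline{\lambda}}.$$

The ring $\Lambda_{\lambda}$ is generated by $\Lambda_{\overline{\lambda}}\subset\CC[t_1,\ldots,t_{n_2}]$ and the power sums of $t_{n_2+1},\ldots,t_n$. Each of these power sums is the difference between a power sum of all $n$ variables and an element of $\Lambda_{\overline{\lambda}}$. By linearity we may assume that
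$$g=g_1\,\overline{g},\qquad g_1\in\Lambda_n,\quad \overline{g}\in\Lambda_{\overline{\lambda}}.$$

Denote by $\Psi|'_{\nu}$ the restrictions defined by the sequence $m_2,m_3,\ldots$. By the induction hypothesis there is a regular function $\Psi$ with
$$\Psi|'_{\overline{\lambda}}=\Delta_{\overline{\lambda}}\,\overline{g},\qquad \Psi|'_{\nu}=0\ \mbox{ for all }\nu\prec\overline{\lambda}.$$
Put $f=T_{g_1,m_1}\Psi$. If $\mu$ has fewer than $n$ parts, then $f|_{\mu}=0$. If $\mu$ has exactly $n$ parts, then (\ref{op}) gives
$$f|_{\mu}=n!\,\sigma_{\mu_1}\cdots\sigma_{\mu_n}\,\Delta(t)^2g_1(t)\cdot\Psi|'_{\overline{\mu}}.$$
For such $\mu$ the relation $\mu\prec\lambda$ means that $\overline{\mu}\prec\overline{\lambda}$, and then $f|_{\mu}=0$. For $\mu=\lambda$ we get $\Delta_{\lambda}g$ multiplied by a positive constant. It remains to divide $f$ by this constant.
\end{proof}

\subsection{The formula}

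\begin{theorem}
\label{T1}
For every numerical semigroup $\Gamma$ we have
$$H_{\Gamma}(z,q)\ge\Phi_{\Gamma}(z,q).$$
The two series are equal if and only if $\Gamma$ is an Arf semigroup.
\end{theorem}

\begin{proof}
By Lemma \ref{L4}, $G_{\lambda}\supset\Delta_{\lambda}\Lambda_{\lambda}$ for all $\lambda$. Together with (\ref{sum}) and (\ref{sum2}) this gives the inequality. In the Arf case Lemma \ref{L3} gives the opposite inclusion.

Suppose that $\Gamma$ is not Arf. Then there are indices $l\ge k>c\ge 1$ such that $\sigma_l+\sigma_k-\sigma_c\notin\Gamma$. Put $\lambda=(l,k)$ and $N=\sigma_l+\sigma_k$. The strata of degree $N$ preceding $\lambda$ consist of the divisors
$$(N-e)[t_1]+e[t_2],\qquad e<\sigma_k,\quad e\in\Gamma,\quad N-e\in\Gamma.$$
None of them has a multiplicity equal to $\sigma_c$, because $N-\sigma_c\notin\Gamma$.

Now list the elements of $\Gamma\setminus\{\sigma_c\}$ in increasing order and apply Lemma \ref{L4} to the resulting sequence. The divisor $\sigma_l[t_1]+\sigma_k[t_2]$ now corresponds to the partition $(l-1,k-1)$, and the strata above still precede it. We obtain $f\in K_{\lambda}$ with $f|_{\lambda}=(t_2-t_1)^{2k-2}$. Since $\Delta_{\lambda}=(t_2-t_1)^{2k}$, the space $G_{\lambda}$ is strictly larger than $\Delta_{\lambda}\Lambda_{\lambda}$.
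\end{proof}

Write $s(t)^{\sigma_k}=\sum_j x_k[j]\,t^j$. A pair $(\lambda,\underline{j})$, where $\lambda$ has $n$ parts and $\underline{j}\in\mathbb{Z}^n$, is called {\it admissible} if
$$j_i\ge 2(i-1)\lambda_i\ \mbox{ for all } i,\qquad j_{i+1}\ge j_i+2\lambda_i\ \mbox{ whenever }\lambda_{i+1}=\lambda_i.$$
These are the difference conditions of the quasi-particle bases of G. Georgiev \cite{geo}.

\begin{corollary}
\label{C1}
The monomials $x_{\lambda_1}[j_1]\cdots x_{\lambda_n}[j_n]$ with admissible $(\lambda,\underline{j})$ are linearly independent. If $\Gamma$ is an Arf semigroup, they form a basis of $B_{\Gamma}$.
\end{corollary}

\begin{proof}
Use the lexicographic order with $t_n>\ldots>t_1$. The leading monomial of $\Delta_{\lambda}$ is $\prod t_i^{2(i-1)\lambda_i}$. The leading monomials of the elements of $\Lambda_{\lambda}$ are those whose exponents weakly increase within each group of equal parts. Hence $t^{\underline{j}}$ is a leading monomial of an element of $\Delta_{\lambda}\Lambda_{\lambda}$ exactly when $(\lambda,\underline{j})$ is admissible. In particular, the generating function of the admissible pairs is $\Phi_{\Gamma}$.

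For each admissible pair choose, by Lemma \ref{L4}, a homogeneous $f\in K_{\lambda}$ such that $f|_{\lambda}$ has the leading term $t^{\underline{j}}$. Its value on the monomial of the same degree indexed by $(\mu,\underline{j}')$ is the coefficient of $t^{\underline{j}'}$ in $f|_{\mu}$. It is zero if $\mu\prec\lambda$, and also if $\mu=\lambda$ and $t^{\underline{j}'}>t^{\underline{j}}$. It is one if the two pairs coincide. So the matrix of the pairing is unitriangular in each bidegree, and the monomials are independent. The second claim follows from Theorem \ref{T1}.
\end{proof}

Since $m_k=1$ for large $k$, all but finitely many summations in (\ref{ferm}) can be carried out.

\begin{lemma}
\label{L5}
Suppose that $r\ge 1$ and $m_k=1$ for all $k>r$. Then
$$\Phi_{\Gamma}(z,q)=\sum_{n_1\ge\ldots\ge n_r\ge 0}{z^{m_1n_1+\ldots+m_rn_r}\,q^{\sum n_k(n_k-1)}\over (q)_{n_1-n_2}\cdots(q)_{n_{r-1}-n_r}\,(q)_{n_r}\,(z)_{n_r}}.$$
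\end{lemma}

This is proved in the Appendix.

\section{Examples}

\subsection{One blow-up}

The semigroup $\Gamma=\{0,m,m+1,m+2,\ldots\}$ is Arf, with the multiplicity sequence $m,1,1,\ldots$. Hence
$$H_{\Gamma}(z,q)=\sum_{n\ge 0}{z^{mn}q^{n(n-1)}\over (q)_n(z)_n}.$$
By Lemma \ref{L2}, the coefficient of $z^N$ is the Hilbert series of the variety of monic polynomials of degree $N$ all of whose roots have multiplicity at least $m$. For $N\ge m$ it equals
$$\sum_{1\le n\le N/m}{q^{n(n-1)}\over (q)_n}\cdot{(q)_{N-mn+n-1}\over (q)_{N-mn}\,(q)_{n-1}}.$$
For the arcs through the singular point of the cusp we take $m=2$ and $z=q$:
$$H_C(q)=\sum_{n\ge 0}{q^{n^2+n}\over (q)_n^2}=1+q^2+2q^3+3q^4+4q^5+6q^6+8q^7+\ldots.$$

\subsection{The singularities $A_{2p-2}$}

The curve $y^2=x^{2p-1}$ has the semigroup
$$\langle 2,2p-1\rangle=\{0,2,4,\ldots,2p-2,2p-1,2p,\ldots\}.$$
It is Arf. Indeed, let $a\ge b\ge c$ be its elements. If $a\ge 2p-2$, then $a+b-c\ge 2p-2$. Otherwise all three numbers are even. We have $m_1=\ldots=m_{p-1}=2$ and $m_k=1$ for $k\ge p$, so
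\begin{equation}
\label{a2p}
H_{\langle 2,2p-1\rangle}(z,q)=\sum_{n_1\ge\ldots\ge n_{p-1}\ge 0}{z^{2\sum n_k}\,q^{\sum n_k(n_k-1)}\over (q)_{n_1-n_2}\cdots(q)_{n_{p-2}-n_{p-1}}\,(q)_{n_{p-1}}\,(z)_{n_{p-1}}}.
\end{equation}

At $z=q$ this sum is expressed through a false theta function (see \cite{bm}). For completeness we derive the identity in the Appendix.

\begin{lemma}
\label{L6}
For $p\ge 2$
$$H_{\langle 2,2p-1\rangle}(q,q)={1\over (q)_{\infty}}\sum_{k\ge 0}q^{pk^2+(p-1)k}(1-q^{2k+1}).$$
\end{lemma}

\subsection{The singularity $E_6$}

The semigroup $\langle 3,4\rangle$ is not Arf, since $4+4-3=5$ does not belong to it. In degree $8$ the possible multiplicities are $(8)$ and $(4,4)$. The first stratum lies in the second one, and $\Lambda_8/I_8$ is the ring of symmetric polynomials in two variables. The coefficients of $z^8$ in $H_{\Gamma}$ and in $\Phi_{\Gamma}$ are
$${1\over (q)_2}\qquad\mbox{and}\qquad{1\over 1-q}+{q^4\over (q)_2}$$
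respectively. They differ by $q^2/(1-q)$.

\section{Non-monomial branches}

We will use the following theorem of O. Zariski \cite{zar}. Let $R\subset\CC[[s]]$ be the complete local ring of a plane branch. Suppose that every form $f\,dg$ with $f,g\in R$ is equal to $dh$ in $\CC[[s]]\,ds$ for some $h\in R$. Then the branch is isomorphic to a curve $x^a=y^b$.

\begin{theorem}
\label{T2}
Let $C$ be a branch with the semigroup $\Gamma$. Then $H_C(q)\ge H_{\Gamma}(q,q)$. If $C$ is a plane branch, equality holds if and only if $C$ is isomorphic to a curve $x^a=y^b$.
\end{theorem}

\begin{proof}
In this proof $s(t)=s_1t+s_2t^2+\ldots$. Let $\widetilde{R}$ be the set of all $\varphi\in\CC[[s]]$ such that the coefficients of $\varphi(s(t))$ belong to $B_C$. It is a subalgebra containing $R$. Let $\widetilde{\Gamma}\supset\Gamma$ be the semigroup of the orders of its elements.

Assign to each non-zero element of $B_C$ of a given height its component of lowest degree. These components span a subalgebra of $\CC[s_1,s_2,\ldots]$. The polynomials of a given height form a finite-dimensional space, so this subalgebra has the Hilbert series $H_C(q)$. If $\varphi=s^{\sigma}+\ldots\in\widetilde{R}$ with $\sigma>0$, and $j\ge\sigma$, then the lowest component of the coefficient of $t^j$ in $\varphi(s(t))$ is the coefficient of $t^j$ in $s(t)^{\sigma}$. By (\ref{centred}),
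$$H_C(q)\ge H_{\widetilde{\Gamma}}(q,q)\ge H_{\Gamma}(q,q).$$
If $\sigma\in\widetilde{\Gamma}\setminus\Gamma$, then $s_0^{\sigma}$ lies in $B_{\widetilde{\Gamma}}$ but not in $B_{\Gamma}$. So the last inequality is strict whenever $\widetilde{\Gamma}\ne\Gamma$.

Let $f,g\in R$, and let $h\in s\CC[[s]]$ satisfy $dh=f\,dg$. Then
$${d\over dt}h(s(t))=f(s(t))\,{d\over dt}g(s(t)),$$
hence $h\in\widetilde{R}$. Suppose that $C$ is plane and is not isomorphic to $x^a=y^b$. By Zariski's theorem we can choose $f,g$ so that $h\notin R$. The ring $R$ contains all series of sufficiently large order, so the coset $h+R$ has an element of maximal order. This order belongs to $\widetilde{\Gamma}\setminus\Gamma$.

Conversely, a branch $x^a=y^b$ is monomial, and then equality holds by (\ref{centred}).
\end{proof}

\begin{example}
The branches $(s^3,s^7)$ and $(s^3,s^7+s^8)$ have the same topological type. On the second one
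$$\int y\,dx-{3\over 10}\,xy=-{3\over 110}\,s^{11},\qquad 11\notin\langle 3,7\rangle.$$
Therefore their series $H_C(q)$ are different.
\end{example}

\section{Relation to the singlet vertex algebra}

\subsection{Singular support}

Let $V=\bigoplus_{w\ge 0}V_w$ be a vertex algebra graded by conformal weight, with finite-dimensional components. The space $F^kV$ of Li's filtration is spanned by the vectors
$$a^1_{(-j_1-1)}\cdots a^n_{(-j_n-1)}{\bf 1},\qquad a^i\in V,\quad j_i\ge 0,\quad j_1+\ldots+j_n\ge k.$$
We need the following facts (\cite{li}, see also Section 4 of \cite{al}). The space $\gr V=\bigoplus_k F^kV/F^{k+1}V$ is a commutative algebra with the product induced by $a_{(-1)}b$. The translation operator induces its derivation $\partial$. As a differential algebra, $\gr V$ is generated by $R_V=F^0V/F^1V$, and this defines the map (\ref{can}). A homomorphism of vertex algebras induces a homomorphism of the differential algebras $\gr V$.

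Note that $F^kV$ lies in weights at least $k$. Hence the filtration of each $V_w$ is finite, and $\gr V$ has the same weight multiplicities as $V$.

The Heisenberg vertex algebra $M=\CC[\alpha(-1),\alpha(-2),\ldots]$ is freely generated by one field of weight $1$. Therefore $\gr M=P$, where $s_j=\partial^js_0/j!$ is the class of $\alpha(-j-1)$. The index of Li's filtration becomes the height, and the conformal weight becomes the sum of the degree and the height.

An embedding $V\subset M$ need not induce an embedding $\gr V\rightarrow\gr M$. The subalgebra of $M$ fixed by $\alpha\mapsto-\alpha$ is a counterexample (Section 6 of \cite{al}).

\subsection{The singlet algebra}

Fix $p\ge 2$ and normalize $\alpha$ by $\langle\alpha,\alpha\rangle=2p$. Consider the Virasoro vector
$$\omega={1\over 4p}\,\alpha(-1)^2+{p-1\over 2p}\,\alpha(-2)$$
of central charge $c_p=1-6(p-1)^2/p$. Let $W$ be the coefficient of $u^{2p-1}$ in $\exp\sum_{n\ge 1}\alpha(-n)u^n/n$. The {\it singlet algebra} $\mathcal{W}(2,2p-1)$ is the vertex subalgebra of $M$ generated by $\omega$ and $W$. For $p=2$ it is the simple $\mathcal{W}_3$-algebra of central charge $-2$. Its structure was described by D. Adamovi\'c.

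\begin{theorem}(\cite{ad}, Section 3)
\label{T3}
As a module over the Virasoro algebra,
$$\mathcal{W}(2,2p-1)\cong\bigoplus_{k\ge 0}L(c_p,h_k),\qquad h_k=pk^2+(p-1)k,$$
where $L(c,h)$ is the irreducible module of central charge $c$ and highest weight $h$.
\end{theorem}

By the results of B. Feigin and D. Fuchs \cite{ff}, the module $L(c_p,h_k)$ has the character $q^{h_k}(1-q^{2k+1})/(q)_{\infty}$. Thus for $V=\mathcal{W}(2,2p-1)$
\begin{equation}
\label{char}
\sum_w q^w\dim V_w={1\over (q)_{\infty}}\sum_{k\ge 0}q^{pk^2+(p-1)k}(1-q^{2k+1}).
\end{equation}

\subsection{Comparing the two rings}

\begin{theorem}
\label{T4}
Let $p\ge 2$ and $V=\mathcal{W}(2,2p-1)$. The homomorphism
$$\iota:\gr V\longrightarrow\gr M=P$$
is injective, and its image is $B_{\langle 2,2p-1\rangle}$. The scheme $X=\Spec R_V$ is the curve $y^2=x^{2p-1}$, and the kernel of the map (\ref{can}) is the nilradical. In other words, the singular support of $V$ is the reduced arc scheme of $X$.
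\end{theorem}

\begin{proof}
Put $\Gamma=\langle 2,2p-1\rangle$. The map $\iota$ sends the classes of $\omega$ and $W$ in $R_V$ to $s_0^2/4p$ and $s_0^{2p-1}/(2p-1)!$. Its image is a differential subalgebra of $P$. The coefficient of $t^j$ in $s(t)^{\sigma}$ equals $\partial^j(s_0^{\sigma})/j!$, so the image contains $B_{\Gamma}$.

The Hilbert series of $B_{\Gamma}$ with respect to the conformal weight is $H_{\Gamma}(q,q)$. By Lemma \ref{L6} and (\ref{char}), it coincides with the character of $V$, and hence with that of $\gr V$. So in each weight $w$
$$\dim(\gr V)_w\ge\dim\iota(\gr V)_w\ge\dim(B_{\Gamma})_w=\dim(\gr V)_w.$$
Therefore $\iota$ is an isomorphism onto $B_{\Gamma}$.

In height zero this isomorphism gives $R_V\cong\CC[s_0^2,s_0^{2p-1}]$. The composition of (\ref{can}) with $\iota$ is a homomorphism of differential algebras $\mathcal{O}(X_{\infty})\rightarrow P$ extending the inclusion $R_V\subset\CC[s_0]$. Hence it is the map $\pi$ of Section 2.1, whose kernel is the nilradical by Lemma \ref{L1}.
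\end{proof}

For $\sigma_k\in\langle 2,2p-1\rangle$ define the vector $v^k\in V$ of weight $\sigma_k$ by
$$v^k=\omega_{(-1)}^{\sigma_k/2}\,{\bf 1}\ \mbox{ for even }\sigma_k,\qquad v^k=\omega_{(-1)}^{(\sigma_k-2p+1)/2}\,W\ \mbox{ for odd }\sigma_k.$$

\begin{corollary}
For $V=\mathcal{W}(2,2p-1)$ we have $F^kV=V\cap F^kM$. The series
$$\sum_{w,k}z^{w-k}q^k\dim\bigl(F^kV_w/F^{k+1}V_w\bigr)$$
is given by the sum (\ref{a2p}). The vectors
$$v^{\lambda_1}_{(-j_1-1)}\cdots v^{\lambda_n}_{(-j_n-1)}{\bf 1},$$
where $(\lambda,\underline{j})$ is admissible and $\sum j_i\ge k$, form a basis of $F^kV$.
\end{corollary}

\begin{proof}
The filtration is finite in each weight, so the first statement is equivalent to the injectivity of $\iota$. The second one follows from Theorem \ref{T4}. Up to non-zero factors, $\iota$ sends the classes of the listed vectors to the monomials of Corollary \ref{C1}, which proves the third one.
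\end{proof}

\begin{remark}
For $p=2$ Arakawa and Linshaw stated their prediction in terms of an embedding of $V$ into the $\beta\gamma$-system $\mathcal{S}$. They showed that the image of $\gr V\rightarrow\gr\mathcal{S}$ is isomorphic to $B_{\langle 2,3\rangle}$, with $s_0$ corresponding to the element $\beta\gamma$ of weight $1$. They expected this map to be injective. It is, by the same comparison of dimensions as in Theorem \ref{T4}.
\end{remark}

\section{Appendix}

Both computations rest on the classical identity of Cauchy
\begin{equation}
\label{cauchy}
{1\over (q)_n(z)_n}=\sum_{j=0}^{n}{z^jq^{j(j-1)}\over (q)_{n-j}}\cdot{1\over (q)_j(z)_j}.
\end{equation}
To obtain it, put $z=yq$. Then $1/(z)_n$ counts the partitions with parts at most $n$, where $y$ marks the number of parts. Those with a Durfee square of size $j$ contribute
$$y^jq^{j^2}{(q)_n\over (q)_j(q)_{n-j}}\cdot{1\over (z)_j}.$$

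\medskip

{\bf Proof of Lemma \ref{L5}.}

Denote the sum in the lemma by $\Phi_r$. Applying (\ref{cauchy}) with $n=n_r$ and $j=n_{r+1}$, we get $\Phi_r=\Phi_{r+1}$, because $m_{r+1}=1$. So $\Phi_r=\Phi_l$ for all $l\ge r$. The terms of $\Phi_l$ with $n_l=0$ are the same as the terms of (\ref{ferm}) with $n_l=0$. All other terms of both sums are divisible by $z^l$. Hence $\Phi_r\equiv\Phi_{\Gamma}$ modulo $z^l$ for every $l\ge r$.

$\square$

\medskip

{\bf Proof of Lemma \ref{L6}.}

The argument is an instance of the Bailey chain. For $0\le k\le n$ put
$$T_k={q^{k^2}\over (q)_{n-k}(q)_{n+k}},$$
and let $T_{n+1}=0$. Then
$$T_k-T_{k+1}={q^{k^2}\bigl[(1-q^{n+k+1})-q^{2k+1}(1-q^{n-k})\bigr]\over (q)_{n-k}(q)_{n+k+1}}={q^{k^2}(1-q^{2k+1})\over (q)_{n-k}(q)_{n+k+1}}.$$
Summation over $k$ gives
\begin{equation}
\label{tel}
{1\over (q)_n^2}=\sum_{k=0}^{n}{q^{k^2}(1-q^{2k+1})\over (q)_{n-k}(q)_{n+k+1}}.
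\end{equation}

Next, take $z=q^{2k+2}$ in (\ref{cauchy}), replace $n$ and $j$ by $n-k$ and $j-k$, and multiply by $q^{k^2+k}/(q)_{2k+1}$. We get
\begin{equation}
\label{step}
\sum_{j=k}^{n}{q^{j^2+j}\over (q)_{n-j}}\cdot{1\over (q)_{j-k}(q)_{j+k+1}}={q^{k^2+k}\over (q)_{n-k}(q)_{n+k+1}}.
\end{equation}
In the limit $n\rightarrow\infty$ this becomes
\begin{equation}
\label{last}
\sum_{j\ge k}{q^{j^2+j}\over (q)_{j-k}(q)_{j+k+1}}={q^{k^2+k}\over (q)_{\infty}}.
\end{equation}

Now put $z=q$ in (\ref{a2p}) and expand $1/(q)_{n_{p-1}}^2$ by (\ref{tel}). For a fixed $k$, sum over $n_{p-1},\ldots,n_2$ in this order using (\ref{step}), and then over $n_1$ using (\ref{last}). Each of the $p-1$ summations contributes the factor $q^{k^2+k}$. The result is
$${1\over (q)_{\infty}}\sum_{k\ge 0}q^{k^2+(p-1)(k^2+k)}(1-q^{2k+1}).$$

$\square$

\end{document}
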